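\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\F{\mathbb F}
\newcommand\Or{\mathrm O}
\newcommand\SO{\mathrm{SO}}
\newcommand\id{\mathrm{id}}
\newcommand\hf{\tfrac12}

\begin{document}
\title{The 5-Dimensional Point Groups and Their Fingerprints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We list the finite subgroups of $\Or(5)$ up to conjugacy, explicitly and without repetitions. This carries the classification of Rastanawi and Rote from four dimensions to five. We also prove that a finite subgroup of $\Or(d)$ with $d\le5$ is determined, up to conjugacy, by the multiset of characteristic polynomials of its elements. The bound on $d$ is sharp.
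\end{abstract}

\tableofcontents

\section{Introduction and Results}

The finite subgroups of $\Or(d)$ are called the \emph{point groups} of dimension $d$. Rastanawi and Rote~\cite{RR} gave a duplicate-free list of them for $d=4$. We do this for $d=5$.

\begin{theorem}\label{main}
Every 5-dimensional point group is conjugate to exactly one group in the following list:
\begin{itemize}
\item 23 irreducible groups and 69 polyhedral groups (Section~\ref{sec:poly}),
\item 45 one-parameter families of tubical groups and 45 one-parameter families of cylindrical groups (Table~\ref{tab:tub}),
\item 32 diagonal groups and 64 one-parameter families of polygonal groups (Section~\ref{sec:codes}),
\item 144 infinite families of toroidal groups, namely
\begin{itemize}
\item 22 four-parameter families (Section~\ref{sec:p1}),
\item 98 two-parameter families and 24 one-parameter families (Table~\ref{tab:wall}).
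\end{itemize}
\end{itemize}
\end{theorem}

The 4-dimensional point groups reappear, with mirror images identified, as the entries that fix a nonzero vector. In five dimensions, earlier lists cover the irreducible groups and the crystallographic groups, which are finite in number. The other groups were described only as subgroups of $\Or(4)\times\Or(1)$ or $\Or(3)\times\Or(2)$; see Section~\ref{sec:previous}.

The \emph{fingerprint} of a point group is the multiset of characteristic polynomials of its elements. Rastanawi and Rote found by experiment that an oriented version of it separated all 4-dimensional groups that they tested \cite[\S10.2]{RR}. We determine the dimensions in which it is a complete invariant.

\begin{theorem}\label{finger}
For $d\le5$, two $d$-dimensional point groups with the same fingerprint are conjugate in $\Or(d)$. For every $d\ge6$ this is false.
\end{theorem}

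The failure for $d\ge6$ is known~\cite{RSW}. Groups with equal fingerprints are also called \emph{almost conjugate}. Thus Sunada's method, applied to isometry groups of round spheres, yields no isospectral non-isometric pair of dimension at most four.

\paragraph{Overview of the groups.}
We sort the groups by the dimensions of the irreducible summands of $\R^5$.
\begin{center}
\begin{tabular}{|l|l||l|l|}\hline
$5$&irreducible&$2+2+1$&toroidal\\
$4+1$&polyhedral, tubical, or toroidal&$2+1+1+1$&polygonal\\
$3+2$, $3+1+1$&cylindrical&$1+1+1+1+1$&diagonal\\\hline
\end{tabular}
\end{center}

\paragraph{Plan of the proof.}
Sections~\ref{sec:poly}--\ref{sec:tor} construct the list and show that it is complete. They take as input the irreducible 4-dimensional groups and a structure theorem of Mecchia and Zimmermann. Section~\ref{sec:finger} shows that different entries have different fingerprints, which proves both theorems. No new computer calculations are needed. As a check, Appendix~\ref{sec:cryst} recovers from the list the known number 955 of crystallographic point groups.

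\section{Point groups}

\subsection{Classes of transformations}
Angles are measured in full turns. Let $\T=\R^2/\Z^2$, and let $W$ be the group of the eight signed permutations of its coordinates. An element of $\SO(5)$ has eigenvalues $1,e^{\pm2\pi i\alpha},e^{\pm2\pi i\beta}$. Its \emph{class} is $(\alpha,\beta)\in\T$, taken modulo $W$.

A subgroup of $\SO(5)$ with an invariant line is conjugate to
\[\Gamma(H)=\{\,h\oplus\det h\mid h\in H\,\}\]
for some $H\le\Or(4)$. The class of $h\in\Or(4)$ will always mean the class of $h\oplus\det h$.

We write $C_n$ and $D_{2n}$ for the cyclic and dihedral groups of orders $n$ and $2n$. The rotation groups of the tetrahedron, octahedron and icosahedron are $T,O,I$.

\subsection{Colorings}
A \emph{coloring} of a group is a homomorphism $\chi$ to $\{+,-\}=\{1,-1\}$. For $\Gamma\le\SO(5)$ put
\[\Gamma^\chi=\{\,\chi(g)g\mid g\in\Gamma\,\},\qquad \pm\Gamma=\Gamma\cup(-\Gamma).\]
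Since $\Or(5)=\SO(5)\times\{\pm\id\}$, every point group $G$ has exactly one of these forms, with $\Gamma=\{(\det g)g\mid g\in G\}$. The groups $G$ and $\Gamma$ have the same invariant subspaces. Two colorings of $\Gamma$ give conjugate groups exactly if the normalizer of $\Gamma$ carries one to the other. We then call them \emph{equivalent}.

Except in Section~\ref{sec:codes}, we list groups $\Gamma$ together with certain colorings, including the trivial one. \emph{The entries of Theorem~\ref{main} are $\pm\Gamma$ and $\Gamma^\chi$ for each listed $\Gamma$ and $\chi$.} A family is obtained by fixing the type of $\Gamma$ and the choice of $\chi$ or $\pm$, and letting the parameters run through their permitted values.

\subsection{Left and right groups}
Let $h\mapsto(h_L,h_R)$ be the double covering $\SO(4)\to\SO(3)\times\SO(3)$. If $h$ has class $(\alpha,\beta)$, its \emph{left and right parts} $h_L,h_R$ rotate by $\alpha+\beta$ and $\alpha-\beta$, in some order. Conjugation with a reflection exchanges left and right.

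For a subgroup $\bar H$ of a direct product, let $L,R$ be its projections and $L_0,R_0$ its intersections with the factors. By Goursat's Lemma, $\bar H$ is given by an isomorphism $L/L_0\to R/R_0$, and $|\bar H|=|L|\,|R_0|=|L_0|\,|R|$. For $H\le\SO(4)$, these symbols refer to its image $\bar H$ under the covering.

\subsection{Previous classifications}\label{sec:previous}
\begin{itemize}
\item The 4-dimensional classification goes back to Goursat, Threlfall and Seifert, Du Val, and Conway and Smith~\cite{CS}. We use the form in \cite[Theorem~1.1]{RR}. Discarding the reducible groups and identifying mirror images, it says: \emph{every irreducible finite $H\le\Or(4)$ is conjugate to one of the 22 groups of Section~\ref{sec:22}, to a tubical group of Section~\ref{sec:tub}, or to a slanted or square group of Table~\ref{tab:wall}.}
\item Mecchia and Zimmermann \cite[Corollary~2]{MZ} proved: \emph{an irreducible finite subgroup of $\SO(5)$ is conjugate to a group of signed permutation matrices, or is isomorphic to $A_5$, $S_5$, $A_6$ or $S_6$.} They do not enumerate the reducible groups.
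\item Rong and Rychkov~\cite{Rong} derived the irreducible subgroups of $\Or(5)$ from this by computer. That part of our list is not new.
\item The 955 crystallographic point groups in five dimensions were computed by Plesken and Schulz~\cite{PS}; see also~\cite{VV}.
\end{itemize}

\subsubsection{Related work}
The reduction to index-2 subgroups in odd dimensions is classical \cite[\S3.8]{CS}, and it is suggested for $d=5$ in \cite[\S11]{RR}. The use of wallpaper groups for toroidal groups is taken from~\cite{RR}. Their colorings are the classical black-and-white plane groups; see~\cite{JS}. Normalizers of finite subgroups of $\SO(4)$ were studied by Mecchia and Seppi~\cite{MS}.

Fingerprints go back to Hurley~\cite{H}. V\'asquez \cite[Proposition~2.4]{V} showed that almost conjugate subgroups of $\mathrm{Spin}(4)$ are conjugate. His proof begins by recovering the Goursat data, as some of ours do. His result for the chiral groups and Theorem~\ref{finger} for the achiral ones together confirm the observation in \cite[\S10.2]{RR}.

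\section{The irreducible and the polyhedral groups}\label{sec:poly}

\subsection{The irreducible groups}
Let $\Gamma\le\SO(5)$ be an irreducible group of signed permutations. Its image $P\le S_5$ is transitive, so $P$ is $C_5$, $D_{10}$, the Frobenius group $F_{20}$, $A_5$ or $S_5$. A 5-cycle acts irreducibly on the group $2^4$ of even sign changes. Hence either $\Gamma$ is the full preimage $2^4{:}P$, or $\Gamma\cong P$. In the second case $|P|>25$, so $P$ is $A_5$ or $S_5$.

Each of $A_5,S_5,A_6,S_6$ has just one irreducible representation of degree 5 and determinant 1, up to automorphisms, and it is real. So there are nine groups $\Gamma$, of orders
\[80,\ 160,\ 320,\ 960,\ 1920;\qquad 60,\ 120,\ 360,\ 720.\]
Colorings are trivial on $2^4$. The groups $2^4{:}D_{10}$, $2^4{:}F_{20}$, $2^4{:}S_5$, $S_5$, $S_6$ have one nontrivial coloring each, and the others have none. This gives $9+9+5=23$ entries.

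\subsection{The polyhedral groups}\label{sec:22}
The 25 polyhedral groups of \cite[\S8]{RR} form 22 classes in $\Or(4)$. They are the groups $H$ with $E\le H\le M$, up to conjugacy in $M$, for the five pairs in Table~\ref{tab:poly}.

Each $E$ is generated by elements of odd order, so it lies in the kernel of every coloring. We list $\Gamma(H)$ with the trivial coloring, and with one coloring of kernel $K$ for each conjugacy class of pairs $K/E<H/E$ of index 2 inside $M/E$. This gives $22+22+25=69$ entries.

\begin{table}[htb]\centering
\begin{tabular}{|l|l|c|l|c|c|}\hline
$E$&$M$&$M/E$&orders of $H$&groups $H$&pairs $K<H$\\\hline
$\pm[I\times I]$&$\pm[I\times I]\cdot2$&$C_2$&7200, 14400&2&1\\
$\pm[I\times T]$&$\pm[I\times O]$&$C_2$&1440, 2880&2&1\\
$\pm[T\times T]$&$\pm[O\times O]\cdot2$&$D_8$&288, 576, 1152, 2304&8&11\\
$\pm\frac13[T\times T]$&$[3,3,4]$&$D_4$&96, 192, 384&5&6\\
$[3,3,3]^+$&$[[3,3,3]]$&$D_4$&60, 120, 240&5&6\\\hline
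\end{tabular}
\caption{The polyhedral groups, with the names used in \cite{CS,RR}.}\label{tab:poly}
\end{table}

\section{The cylindrical and the tubical groups}\label{sec:tub}

Both kinds come from the finite groups $\bar H\le\SO(3)\times\Or(2)$ with $L\in\{T,O,I\}$.
\begin{itemize}
\item The \emph{cylindrical} group is $\Gamma=\{\,(\det p)q\oplus p\mid(q,p)\in\bar H\,\}$. Every $\Gamma\le\SO(5)$ with an irreducible summand of dimension 3 arises in this way.
\item For the \emph{tubical} group, embed $\Or(2)$ in $\SO(3)$ by $p\mapsto p\oplus\det p$. Let $H\le\SO(4)$ be the preimage of $\bar H$, and take $\Gamma(H)$. The group $H$ is irreducible, since it contains the quaternion group acting by left multiplication.
\end{itemize}
Let $\sigma$ be the nontrivial coloring of $O$, and let $\delta$ be the determinant on $R\le\Or(2)$. If the rotation subgroup of $R$ has even order, let $\kappa$ be the coloring that is $-$ on its generators and, for dihedral $R$, is $+$ on one chosen reflection.

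\begin{table}[htb]\centering
\begin{tabular}{|l|l|l|}\hline
$\bar H$&$R_0$&listed colorings\\\hline
$[T\times C_n]$, $[I\times C_n]$&$R$&$1,\kappa$\\
$[O\times C_n]$&$R$&$1,\kappa,\sigma,\sigma\kappa$\\
$\frac12[O\times C_{2n}]$, $\frac13[T\times C_{3n}]$&$C_n$&$1,\kappa$\\
$[T\times D_{2n}]^*$, $[I\times D_{2n}]^*$&$R$&$1,\delta,\kappa$\\
$[O\times D_{2n}]^*$&$R$&$1,\delta,\kappa,\sigma,\sigma\delta,\sigma\kappa$\\
$\frac12[O\times D_{2n}]^*$, $\frac16[O\times D_{6n}]$&$C_n$&$1,\delta,\kappa$\\
$\frac12[O\times\bar D_{4n}]^*$&$\ker\kappa$&$1,\delta,\kappa,\kappa\delta$\\\hline
\end{tabular}
\caption{The cylindrical and tubical groups, $n\ge1$. The name shows $L$ and $R$. Colorings involving $\kappa$ occur only when $\kappa$ is defined. In the tubical case, starred groups require $n\ge2$, and $\kappa,\sigma\kappa$ are omitted for the three full products $[L\times D_4]$.}\label{tab:tub}
\end{table}

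\begin{proposition}
Table~\ref{tab:tub} covers all cylindrical and tubical groups $\Gamma$ and, up to equivalence, all their colorings. It gives $11+34=45$ families of each kind.
\end{proposition}
\begin{proof}
The nontrivial cyclic or dihedral quotients of $T,O,I$ are $T\to C_3$, $O\to C_2$ and $O\to D_6$. All their automorphisms are induced by conjugation in $O$. So $\bar H$ is determined by $L,R,R_0$, and this leaves the eleven types of the table. In $\SO(3)$, the groups $D_2$ and $C_2$ are conjugate, and the normalizer $O$ of $D_4$ is transitive on its involutions. Hence the groups and colorings omitted in the tubical case repeat listed ones.

A coloring of a tubical $H$ factors through $\bar H$, because $-\id$ is a square in $H$. A coloring of $\bar H$ is trivial on any subgroup $T\times1$ or $I\times1$. For the fractions $\frac13$ and $\frac16$ it is trivial on $L_0=D_4$, whose three involutions are conjugate. So it factors through $R$, apart from a possible factor $\sigma$ when $\bar H=O\times R$.

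Finally, conjugation with a square root of the generating rotation of $R$ exchanges $\kappa$ and $\kappa\delta$. Except in the last row it preserves $R_0$, and so it normalizes $\bar H$ when combined with a suitable element of $O$.
\end{proof}

\section{The diagonal and the polygonal groups}\label{sec:codes}

Here we list the groups $G\le\Or(5)$ directly. We identify $\Or(1)^k$ with $\F_2^k$, so that subgroups become binary codes.

The \emph{diagonal} groups are the codes of length 5, up to permutation of coordinates. There is one code of dimension 0, and there are five of dimension 1. A code of dimension 2 is given by the multiplicities $a\ge b\ge c$ of the three nonzero columns in a generator matrix. The conditions $b\ge1$ and $a+b+c\le5$ allow ten choices. Together with the duals, we get 32 groups.

A \emph{polygonal} group lies in $\Or(2)\times\F_2^3$ and projects onto $P=C_n$ or $D_{2n}$ with $n\ge3$. Let $r$ be the rotation by $1/n$, and let $t$ be a reflection. Then $G$ is generated by the code $K=G\cap\F_2^3$, an element $(r,x)$, and, if $P$ is dihedral, an element $(t,y)$. The only constraint is that $x\in K$ when $n$ is odd. Put
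\[X=x+K,\qquad K'=K\cup X,\qquad Y=y+K'.\]
Conjugation with the rotation by $1/(2n)$ replaces $y$ by $x+y$. So $P,K,X,Y$ determine $G$ up to conjugacy.

\begin{table}[htb]\centering
\begin{tabular}{|l|l||l|l|}\hline
code&cosets&code&cosets\\\hline
$0$&0;\ 1;\ 2;\ 3&$\langle100,010\rangle$&0112;\ 1223\\
$\langle100\rangle$&01;\ 12;\ 23&$\langle100,011\rangle$&0123;\ 1122\\
$\langle110\rangle$&02;\ 11;\ 13;\ 22&$\langle110,011\rangle$&0222;\ 1113\\
$\langle111\rangle$&03;\ 12&$\F_2^3$&01112223\\\hline
\end{tabular}
\caption{The codes of length 3 and their cosets, up to permutation of coordinates. A coset is written as the list of its weights.}\label{tab:codes}
\end{table}

For $P=C_n$, choose one of the 20 cosets $X$ in Table~\ref{tab:codes}, with $n$ even unless $X=K$. For $P=D_{2n}$, choose in addition an entry $Y$ in the row of $K'$. Different cosets of $K'$ share an entry only if $\dim K'\le1$. In that case every symmetry of $K'$ preserves $K$ and $X$, so the choice of representative is immaterial. There are 20 dihedral families with $X=K$, and $9+12+3$ with $X\ne K$, counted by $\dim K$. In total we get $20+44=64$ families.

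\section{The toroidal groups}\label{sec:tor}

\subsection{Symmetries of the torus}
The remaining groups are the $\Gamma(H)$ for which $H$ preserves a pair of orthogonal planes in $\R^4$. The stabilizer of this pair acts on the Clifford torus as $\T\rtimes W$. Thus $H$ lifts to a wallpaper group $\hat H\supseteq\Z^2$ with linear parts in $W$. Let $A=H\cap\T$. The translation by $(\alpha,\beta)$ has class $(\alpha,\beta)$, and the other elements have the following classes.
\begin{equation}\label{classes}
\begin{array}{l|l|c}
\text{action on the plane}&\text{class}&\det h\\\hline
\text{half-turn}&(0,\hf)&+\\
\text{quarter-turn}&(\tfrac14,\hf)&-\\
\text{reflection with glide vector $\theta(1,0)$ or $\theta(0,1)$}&(\theta,\hf)&-\\
\text{reflection with glide vector $\theta(1,\pm1)$}&(\theta,\theta+\hf)&+
\end{array}
\end{equation}
For example, a reflection with glide vector $\theta(1,1)$ is $(z_1,z_2)\mapsto(\lambda z_2,\lambda'z_1)$ on $\mathbb C^2$, with $\lambda\lambda'=e^{4\pi i\theta}$. Its eigenvalues are $\pm e^{2\pi i\theta}$.

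The left and right parts of a translation rotate by $\alpha+\beta$ and $\alpha-\beta$ about two fixed axes. For a reflection with glide vector $\theta(1,-1)$, the left part is a half-turn reversing the left axis, and the right part rotates by $2\theta+\hf$ about the right axis. For $\theta(1,1)$, left and right change roles.

\subsection{The translation groups and the flip groups}\label{sec:p1}
By Goursat's Lemma, every finite subgroup of $\T$ is
\[A(m,n,f,s)=\langle a,b,c\rangle,\qquad a=(\tfrac1m,0),\quad b=(0,\tfrac1n),\quad c=(\tfrac1{mf},\tfrac s{nf}),\]
for unique $m,n,f\ge1$ and a unique unit $s$ modulo $f$. The relations are $a^m=b^n=1$ and $c^f=ab^s$. The group $W$ acts by $s\mapsto-s$ and $(m,n,s)\mapsto(n,m,s^{-1})$. Both planes are irreducible exactly if $mf,nf\ge3$. We therefore require
\[m\le n,\qquad mf\ge3,\qquad 0\le s\le f/2,\qquad \gcd(s,f)=1.\]
If $m=n$, we also require $s\le s'$, where $0\le s'\le f/2$ and $ss'\equiv\pm1\pmod f$.

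For the \emph{translation group} $H=A$, we list the following colorings, always subject to $\chi(a)^m=\chi(b)^n=+$.
\begin{itemize}
\item For odd $f$, choose $(\chi(a),\chi(b))$. Omit $(-,+)$ if $m=n$ and $s^2\equiv\pm1\pmod f$.
\item For even $f$, we have $\chi(b)=\chi(a)$; choose $(\chi(a),\chi(c))$. Omit $(-,-)$ if $f=2$, or if $m=n$ and $s^2\equiv f\pm1\pmod{2f}$.
\end{itemize}

\begin{lemma}\label{orbits}
This list contains exactly one pair $(A,\chi)$ from each $W$-orbit with irreducible planes.
\end{lemma}
\begin{proof}
An element of $W$ that preserves $A$ fixes or exchanges $a$ and $b$, up to inversion. An exchanging element exists exactly if $m=n$ and $s^2\equiv\pm1\pmod f$. This settles odd $f$.

For even $f$, only the two colorings with $\chi(a)=-$ can be related. Their kernels are $A(\frac m2,\frac n2,2f,s)$ and $A(\frac m2,\frac n2,2f,s+f)$. An element of $W$ relating these kernels preserves $A$, which is generated by either kernel together with $a$ or $b$. Such an element exists exactly if $s+f\equiv-s$, or $m=n$ and $s(s+f)\equiv\pm1$, modulo $2f$. These are the stated conditions.
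\end{proof}

The \emph{flip group} is $H=\langle A,z\rangle$, where $z=-1\in W$. Every coloring of $A$ extends with either value of $\chi(z)$. Conjugation with translations carries $z$ to every element of $Az$. So we list both extensions of the trivial coloring, and only $\chi(z)=+$ for the others. Counting the two parities of $f$ separately, we obtain $2(5+6)=22$ families.

\subsection{The rectangular and the square groups}
Take orthogonal vectors $u,v$, and write $(\xi,\eta)$ for $\xi u+\eta v$. From now on $a,b,c$ are the translations by $u$, $v$, $(u+v)/2$. Define
\[\mu(\xi,\eta)=(-\xi,\eta+e),\quad \nu(\xi,\eta)=(\xi+e',-\eta),\quad \tau(\xi,\eta)=(\eta,\xi),\quad \rho(\xi,\eta)=(-\eta,\xi).\]
Table~\ref{tab:wall} gives the standard generators of seven \emph{rectangular} and three \emph{square} wallpaper types. The types cm and c2mm are \emph{centered}. The vectors are placed as follows:
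\[\begin{array}{lll}
\text{upright:}&u=(\frac1m,0),&v=(0,\frac1n);\\[2pt]
\text{slanted, not centered:}&u=\frac1{2m}(1,1),&v=\frac1{2n}(1,-1);\\[2pt]
\text{slanted, centered, $m\equiv n\bmod2$:}&u=\frac1m(1,1),&v=\frac1n(1,-1);\\[2pt]
\text{p4:}&u=\frac{(m,n)}{m^2+n^2},&v=\frac{(-n,m)}{m^2+n^2}.
\end{array}\]

\begin{table}[htb]\centering
\begin{tabular}{|l|l|cc|l|l|c|}\hline
type&generators&$e$&$e'$&upright&slanted&sign choices\\\hline
pm&$a,b,\mu$&0&&$m,n\ge3$&$m,n\ge2$&6\\
pg&$a,\mu$&$1/2$&&$m\ge3,\ n\ge2$&$m\ge2,\ n\ge1$&3\\
cm&$c,\mu$&0&&$m,n\ge2$&$m\ge3,\ n\ge2$&4\\
p2mm&$a,b,\mu,\nu$&0&0&$3\le m\le n$&$2\le m\le n$&9\\
p2mg&$a,\mu,\nu$&$1/2$&0&$m\ge3,\ n\ge2$&$m,n\ge2$&6\\
p2gg&$\mu,\nu$&$1/2$&$1/2$&$2\le m\le n$&$2\le m\le n$&4\\
c2mm&$c,\mu,\nu$&0&0&$2\le m\le n$&$3\le m\le n$&8\\\hline
p4mm&$a,\mu,\tau$&0&0&$m=n\ge3$&$m=n\ge2$&6\\
p4gm&$\mu,\tau$&$1/2$&$1/2$&$m=n\ge3$&$m=n\ge2$&4\\\cline{5-6}
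p4&$a,\rho$&&&\multicolumn2{l|}{$m\ge n\ge0,\quad m^2+n^2\ge5$}&3\\\hline
\end{tabular}
\caption{The rectangular and square groups. The last column counts the sign choices that satisfy rule (R1).}\label{tab:wall}
\end{table}

Suppose $H$ preserves each plane and is not a translation or flip group. By the classification of wallpaper groups, it is an upright rectangular group, after moving the origin and possibly exchanging the planes. The lower bounds in the table say that each projection to $\Or(2)$ contains a rotation of order at least 3. This completes the groups with summands $2+2+1$.

The slanted and square groups are the torus swap, full torus swap, swapturn and full torus groups of \cite[\S7.4]{RR}. There, the slanted rectangular groups that are not centered carry the subscripts $2m,2n$. All these groups are irreducible. Indeed, they exchange the two planes, and the planes are irreducible under $A$. They are also inequivalent under $A$, unless $A$ lies on a diagonal of $\T$. That happens only for pg with $n=1$, which is a binary dihedral group acting by left multiplication.

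\paragraph{Left and right groups.}
Consider a slanted rectangular group. Here $L$ is noncyclic dihedral. The group $R$ is noncyclic dihedral if $\nu$ is present, and cyclic otherwise.

If the group is not centered, it contains $-\id=a^m$, and the right part of $a^ib^j\mu$ rotates by $(j+e)/n+\hf$. A similar formula holds for $\nu$. Therefore
\begin{equation}\label{kernels}
L_0=\begin{cases}D_{2m}&\text{if }n\equiv2e\bmod2,\\C_m&\text{otherwise,}\end{cases}\qquad
R_0=\begin{cases}D_{2n}&\text{if $\nu$ is present and }m\equiv2e'\bmod2,\\C_n&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $L=D_{2m}$ if $\nu$ is absent or $R_0=D_{2n}$. For the centered groups, the same computation gives
\begin{equation}\label{centered}
\begin{array}{l|l|l}
&m,n\text{ even: }-\id\in H,\ (L,L_0;R,R_0)=&m,n\text{ odd: }-\id\notin H,\ (L;R)=\\\hline
\text{cm}&(D_{2m},D_m;C_n,C_{n/2})&(D_{2m};C_{2n})\\
\text{c2mm}&(D_{2m},D_m;D_{2n},D_n)&(D_{4m};D_{4n})
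\end{array}
\end{equation}

\paragraph{Colorings.}
In each row, the generators form a basis of the largest elementary abelian 2-quotient of $\hat H$. So a coloring of $\hat H$ is a free choice of their signs. In the square types, $\chi(b)=\chi(a)$ and $\chi(\nu)=\chi(\mu)$. Apart from this, $a$ and $b$ have color $+$ when they are not among the generators. The coloring descends to $H$ if it is trivial on $\Z^2$. For the four placements, in order, this means
\[\chi(a)^m=\chi(b)^n=+;\qquad \chi(a)^m\chi(b)^n=+;\qquad \chi(c)^m=+;\qquad \chi(a)^{m+n}=+.\]

Call $H$ \emph{exceptional} if it is slanted with $m=2$, and it is pm or p2mm with $n$ even, pg or p2mg with $n$ odd, or p4mm. We list the colorings of $H$ that obey three rules.
\begin{itemize}
\item[(R1)] If $\chi(a)=-$, then $\chi(\mu)=+$ (for p4: $\chi(\rho)=+$). If $\chi(b)=-$ and $\nu$ is present, then $\chi(\nu)=+$.
\item[(R2)] If $H$ is exceptional, then $\chi(a)=+$. For slanted p2mm with $m=n=2$, also $\chi(b)=+$.
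\item[(R3)] For p2mm, p2gg and c2mm with $m=n$, keep only one of two colorings that are related by the exchange $a\leftrightarrow b$, $\mu\leftrightarrow\nu$.
\end{itemize}
Including $\pm\Gamma(H)$, this gives $2(40+7)+(3+1)=98$ two-parameter families and $2(10+2)=24$ one-parameter families.

\begin{proposition}
Every coloring of $H$ is equivalent to a listed one.
\end{proposition}
\begin{proof}
We first achieve (R2). For an exceptional rectangular group, \eqref{kernels} gives $\bar H=D_4\times R$. Colorings factor through $\bar H$, as $-\id=a^2$. At least one involution of $D_4\times1$ has color $+$, and an element of $O\times1$ moves it to the image of $a$. For p2mm with $m=n=2$, do the same on the right.

The exceptional p4mm is generated by this last group and $\tau$, which is a hyperplane reflection of $\R^4$. The rotations of that hyperplane commute with $\tau$ and have arbitrary left parts. Those with left part in $O$ normalize $H$, so the same argument applies.

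Next, conjugate with the translation by $u/2$ or $v/2$, or by $(u+v)/2$ in the square types. This multiplies $\mu$ or $\rho$ by $a$, respectively $\nu$ by $b$, and does not change $\chi$ on $A$. It gives (R1). Finally, conjugation with $\tau$ gives (R3) and preserves the other rules.
\end{proof}

We have now shown that every 5-dimensional point group is conjugate to an entry of the list.

\section{Fingerprinting}\label{sec:finger}

\begin{proposition}\label{separate}
Different entries of the list have different fingerprints.
\end{proposition}

The proof occupies Sections~\ref{sec:kind}--\ref{sec:color}. The fingerprint of $G$ shows whether $-\id\in G$, and it determines the fingerprint of $\Gamma$. For $G=\Gamma^\chi$, it also determines the fingerprint of $\ker\chi=G\cap\SO(5)$. Hence it determines the function $\Phi_\Gamma$, where for $S\subseteq\Gamma$ we put
\[\Phi_S(C)=\sum_{g\in S\text{ of class }C}\chi(g).\]
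By averaging characters, it also determines the dimensions of the $\Gamma$-invariants in $\R^5$, in $\Lambda^2\R^5$, and in the space of quadratic forms.

\subsection{Recognizing the kind of group}\label{sec:kind}
Let $Q$ be the dimension of the space of invariant quadratic forms. It is at least the number of irreducible summands, with equality if they are pairwise inequivalent. So $Q=1$ characterizes the irreducible groups. Assume $Q\ge2$.

Let $\omega$ be the number of elements of odd order in $\Gamma$, divided by the odd part of $|\Gamma|$. Diagonal, polygonal and toroidal groups have a normal abelian subgroup whose index is a power of 2, so $\omega=1$. In Table~\ref{tab:tub}, the group $L$ has 9 elements of odd order, or 45 if $L=I$. The number of odd-order partners of each in $R$ is the odd part of $|R_0|$. Thus $\omega=3$. The rows of Table~\ref{tab:poly} give $\omega=9,9,9,11,3$.

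Let $\omega=3$. The groups in the last row of Table~\ref{tab:poly} have 24 elements of order 5, all of class $(\frac15,\frac25)$. A cylindrical or tubical group has at most four elements of order 5, unless $L=I$. In that case it contains the class $(\frac15,0)$ or $(\frac15,\frac15)$.

A tubical group has $Q=2$ and exactly one element of class $(\hf,\hf)$. In any group, a unique element of this class is central, and so its fixed line is invariant. A cylindrical group with $Q=2$ has no invariant line. This separates the three kinds with $\omega=3$.

Let $\omega=1$. The diagonal groups are those in which all eigenvalues are real. A polygonal group has $Q\ge4$ and no element with four nonreal eigenvalues. With summands $2+2+1$, either $Q=3$, or the planes are equivalent and such an element exists. So we recognize the toroidal groups. Among them, $H$ is irreducible exactly if $Q=2$, and $H\le\SO(4)$ exactly if $\Gamma$ fixes a nonzero vector. These two tests separate the translation and flip groups, the upright rectangular groups, the slanted rectangular groups, and the square groups.

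\subsection{Irreducible and polyhedral groups}
An irreducible $\Gamma$ is determined by its order, and it has at most one nontrivial coloring.

For a polyhedral $H$, we know the order and whether $H\le\SO(4)$. Four ties remain. Of $\pm[O\times T]$ and $[3,4,3]^+$, only the first has an element of order 24. For the other ties, count the elements of class $(\hf,\hf)$. These are $-\id$ and the negatives of hyperplane reflections, as far as they lie in $H$. The counts are
\[[3,4,3]\colon25,\quad [[3,4,3]^+]\colon1;\qquad [3,3,4^+]\colon13,\quad [{}^+3,3,4]\colon5;\qquad [3,3,3]\colon0,\quad [[3,3,3]^+]\colon10.\]
So $H$ is determined. Inspection of $C_2$, $D_4$ and $D_8$ shows that different listed colorings of $H$ have kernels that are not conjugate in $M$. These kernels are different members of the 22 groups, so their fingerprints differ.

\subsection{Diagonal and polygonal groups}
The fingerprint of a diagonal group is the weight enumerator of the code. It determines codes of dimension at most 2, since in dimension 2 the nonzero weights are $a+b$, $a+c$, $b+c$. The MacWilliams identity reduces the other dimensions to these.

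For a polygonal $G$, the number $n$ is the largest order of an eigenvalue. The elements with eigenvalue $e^{2\pi i/n}$ show the weights of $X$. They give $|K|$, and then $|G|$ gives $P$. The weights identify the entry of Table~\ref{tab:codes}, except for the list 12. In that case $n$ is even, and $K$ is $\langle100\rangle$ or $\langle111\rangle$. For $n\ge6$, the elements with eigenvalue $e^{4\pi i/n}$ show the weights of $K$. For $n=4$, the hyperplane reflections $(p,0)$ come in pairs $\pm p$. So $G$ has an odd number of hyperplane reflections exactly if $K=\langle100\rangle$.

We now know all elements that lie over rotations of $P$. Removing them from the fingerprint leaves the weights of $Y$, increased by one.

\subsection{Tubical and cylindrical groups}\label{sec:angles}
For a finite $L\le\SO(3)$, let $d_L$ be the probability distribution of the rotation angle of its elements, up to sign. The distributions $U_k=d_{C_k}$ are linearly independent, as one sees from the largest $k$ in a relation. Counting rotations by their poles gives
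\[d_L=\hf(U_i+U_j+U_k-U_1),\]
where $(i,j,k)$ is $(1,n,n)$, $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ for $C_n,D_{2n},T,O,I$.

\begin{lemma}\label{LR}
For a tubical or slanted rectangular $H$, the fingerprint of $\Gamma(H)$ determines the conjugacy classes of $L,R,L_0,R_0$ in $\SO(3)$, up to exchanging left and right.
\end{lemma}
\begin{proof}
The angles $\alpha\pm\beta$ give $d_L+d_R$, and hence the union of the two triples as a multiset. It contains 1 exactly if $R$ is cyclic, and then it determines $L$ and $R$. It also determines a pair of dihedral groups.

For $L\in\{T,O,I\}$ and noncyclic $R$, three ambiguities remain. They are resolved by $|\bar H|$, whose possible values are shown:
\[\begin{array}{ll}
(T,D_8)\colon96&\text{versus }(O,D_6)\colon144,72,24;\\
(T,D_{10})\colon120&\text{versus }(I,D_6)\colon360;\\
(I,D_8)\colon480&\text{versus }(O,D_{10})\colon240,120.
\end{array}\]
Now $|L_0|$ and $|R_0|$ are known. The elements with a trivial left or right part give the joint multiset of angles of $L_0$ and $R_0$. For a tubical group, $L_0$ is determined by its order, and subtraction gives $R_0$. For a slanted group, both are cyclic or dihedral. The elements of order $\max(|L_0|,|R_0|)$ show whether the larger one is cyclic, and subtraction gives the other. If the orders are equal, we learn how many of the two are cyclic. This suffices, since then $R$ is cyclic or $L\cong R$.
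\end{proof}

These data identify a tubical $H$ in Table~\ref{tab:tub}.

Now let $\Gamma$ be cylindrical, and let $k$ be the order of the rotation subgroup of $R$. We have $R\le\SO(2)$ exactly if $\Lambda^2\R^5$ has a nonzero invariant. In that case the distributions of the angles $\alpha$ and $\beta$ add up to $d_L+U_k$. This determines $L$ and $k$, and the order determines the type.

Suppose $R=D_{2k}$ contains reflections. If $L=I$, which the elements of order 5 reveal, the order determines $k$. So assume $L\ne I$. If $p$ is a reflection and $q$ has angle $\theta$, then $(q,p)$ has class $(\theta+\hf,\hf)$. Add the distributions of the two angles, double the sum, and remove a unit mass at $\hf$. With a prime denoting the shift by $\hf$, the result is
\[\begin{array}{ll}
U_k+d_T+d_T'=U_k+2U_6&\text{for }[T\times D_{2k}],\\
U_k+d_O+d_O'=U_k+U_4+U_6&\text{for }[O\times D_{2k}],\ \hf[O\times\bar D_{2k}],\\
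U_k+d_T+(2d_O-d_T)'=U_k+U_3+U_4&\text{for }\hf[O\times D_{2k}],\ \tfrac16[O\times D_{2k}].
\end{array}\]
Here we used $U_j'=U_j$ for even $j$, and $U_j'=2U_{2j}-U_j$ for odd $j$. There are two coincidences. The first line with $k=4$ agrees with the second with $k=6$, but the order is 96 against 288 or 144. The second line with $k=3$ agrees with the third with $k=6$, but only the former contains the class $(\frac14,0)$. Within a line, the order determines the type. So $\Gamma$ is determined.

It remains to separate the colorings, for both kinds. Their kernels are groups of the same kind, so it suffices to compare the data $L,R,R_0$ of the kernels. The left group shrinks only for the coloring $\sigma$, which coincides with $\delta$ or $\kappa$ for the fractions $\frac12$ and $\frac16$. For a nontrivial coloring $\psi$ of $R$, the kernel of $\psi$ has right group $\ker\psi$. In $O\times R$, the kernel of $\sigma\psi$ has right group $R$ and $R_0=\ker\psi$.

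This leaves the comparison of $\psi=\delta$ with $\psi=\kappa$ in the full products, and with $\psi=\kappa\delta$ in the last row. The subgroup $\ker\delta\le R$ consists of rotations, whereas the other kernel contains reflections. In the listed tubical cases, the other kernel is moreover noncyclic. So the data differ.

\subsection{Translation and flip groups}
\begin{lemma}\label{abelian}
Let $(A,\chi)$ and $(A',\chi')$ be colored finite subgroups of $\T$ that have equally many elements of each class and color. Then they lie in one $W$-orbit.
\end{lemma}
\begin{proof}
We write $\T$ additively, and $\T[k]$ for its $k$-torsion. Let $A\cong\Z/k\times\Z/kl$, so that $\T[k]\le A$. The element orders determine $k$ and $l$. If $x\in A$ and $kx$ has order $l$, then $A=\langle x,\T[k]\rangle$. After applying an element of $W$ to $(A',\chi')$, we have $x\in A'$ and $\chi'(x)=\chi(x)$. Hence $A'=A$. We are done if $\chi=\chi'$ on $\T[k]$.

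Otherwise $k$ is even. Comparing the colors in the class $(\frac1k,0)$, we may assume that on $(\frac1k,0),(0,\frac1k)$ the values of $\chi$ are $+,-$ and those of $\chi'$ are $-,+$. Both colorings are trivial on $2A$, so $2A\cap\T[k]=2\T[k]$. This forces $l$ to be odd.

Choose $x$ anew as $y+(2^{-j},0)$. Here $y\in A$ has odd order, $ky$ has order $l$, and $2^j$ is the largest power of 2 dividing $k$. Then $\chi(x)=+$, so there is $w\in W$ with $wx\in A$ and $\chi'(wx)=+$. As before, $wA=A$. Since $\chi'(wy)=+$, the element $w$ must exchange the axes. Therefore $\chi'\circ w=\chi$ on $x$ and on $\T[k]$, and hence on $A$.
\end{proof}

With Lemma~\ref{orbits}, this separates the translation groups. Step~1 below distinguishes them from the flip groups. In a flip group, the coset $Az$ consists of $|H|/2$ elements of class $(0,\hf)$. The elements outside this class generate $A$: if $x\in A$ has order at least 3 and $y\in A$ lies in the class, then $x$ and $x+y$ do not. So we can see whether $\chi$ is trivial on $A$. If it is, we read off $\chi(z)$. If it is not, then $\Phi_{Az}=0$. In both cases Lemma~\ref{abelian} applies.

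\subsection{Rectangular and square groups}\label{sec:color}

\paragraph{Step 1: the group $H$.}
\emph{Summands $2+2+1$.} Let $P_1,P_2$ be the projections to $\Or(2)$, with rotation subgroups of orders $k_1,k_2\ge3$. Away from the angles $0$ and $\hf$, the distributions of $\alpha$ and $\beta$ add up to $w_1U_{k_1}+w_2U_{k_2}$. Here $w_i=1$ for cyclic $P_i$ and $w_i=\hf$ for dihedral $P_i$. This determines the pair $\{P_1,P_2\}$. In particular, it separates translation groups from flip groups.

For the upright rectangular groups, the index of $H$ in $P_1\times P_2$ is 1 for pm and p2mm, 4 for p2gg, and 2 otherwise. By \eqref{classes}, all elements outside $A$ have an angle $\hf$. The centered groups contain the class $(1/k_1,1/k_2)$. The groups pg and p2mg do not, since $A=C_{k_1}\times C_{k_2/2}$ for them. Finally, for p2mg with $k_1\ne k_2$, the class $(1/\max(k_1,k_2),0)$ occurs exactly if $k_1>k_2$. So the type and $m,n$ are determined.

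\emph{Slanted rectangular groups.} Use Lemma~\ref{LR}. The centered groups with odd parameters are the only ones without $-\id$. The centered groups with even parameters have $L\ne L_0$, with $L_0$ noncyclic, and with $R_0$ noncyclic if $R$ is. By \eqref{kernels} and the sentence after it, this never happens for a group that is not centered. Then \eqref{kernels} or \eqref{centered} determines $m,n$ and the type.

\emph{Square groups.} Call the distance of a class from $0\in\T$ its \emph{length}. By \eqref{classes}, elements outside $A$ have length at least $1/\sqrt8$. The shortest translations are $\pm u,\pm v$, of length $|A|^{-1/2}$. If $|A|\ge9$, they form the shortest nontrivial class, which determines $A$ up to $W$. Otherwise no nontrivial class is shorter than $1/\sqrt8$, and $|A|$ is 5 or 8. Then $|H|$ determines $A$.

The index of $A$ distinguishes p4 from the other two types. For the same $A$, the fingerprints of p4mm and p4gm agree outside the cosets $A\mu$ and $A\nu$. These cosets meet the class $(0,\hf)$ only for p4mm. So $H$ is determined.

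\medskip
From now on $H$ is fixed, and $\chi,\chi'$ are listed colorings with the same function $\Phi_H$.

\begin{lemma}\label{coset}
Let $S$ be a coset of $A$ whose linear part is a reflection, and let $t$ generate the translations of $\hat H$ perpendicular to the mirror. If $\chi(t)=-$, then $\Phi_S=0$. If $\chi(t)=+$, then elements of $S$ of equal class have equal color, and so $\Phi_S$ is nonzero on every class that meets $S$.
\end{lemma}
\begin{proof}
Multiplication with $t$ preserves the glide vector, which proves the first claim. By \eqref{classes}, the class determines $\theta$ up to sign and modulo 1, or modulo $\hf$ for diagonal mirrors. Inversion changes the sign of $\theta$, and changing the lift by $\Z^2$ produces exactly these shifts. So two elements of equal class have, up to inversion, lifts with the same glide vector. Such lifts differ by a power of $t$.
\end{proof}

The proof also shows that the classes meeting $S$ determine the set of glide lengths of all lifts of $S$.

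\paragraph{Step 2: the colors of the translations.}
We must determine the color of each of $a,b,c$ that is not \emph{forced}, that is, not equal to $+$ in all listed colorings of $H$.

For a square group with $|A|\ge9$, and for p4 with $|A|=8$, the class of $a$ contains only $a^{\pm1},b^{\pm1}$. It shows $\chi(a)$. For the other square groups, $\chi(a)$ is forced.

For a centered group, the class of $c$ contains only translations. In the upright case, neither angle of $c$ is $\hf$. In the slanted case, the two parts of $c$ have orders $m$ and $n$. Each element outside $A$ has a part of order 2, which settles $m,n\ge3$. For cm with $n=2$, both parts of such an element have order at most 2, whereas $m\ge3$. The translations in the class of $c$ are $(\pm u\pm v)/2$, because exchanging the two directions gives a lattice vector only if $|u|=|v|$. They all have color $\chi(c)$, which is therefore determined.

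For the other rectangular groups, the translations in the class of $a$ are $a^{\pm1}$ and, only if $|u|\ge|v|$, possibly powers of $b$. The same holds with $a$ and $b$ exchanged. By \eqref{classes} and the parameter ranges, the class of an unforced $a$ or $b$ contains nothing but translations, with two exceptions.
\begin{itemize}
\item \emph{$H$ is slanted, $m=2$, and $a$ is not forced.} Then $H$ is not exceptional. So it is pm or p2mm with $n$ odd, or pg or p2mg with $n$ even. In all these cases $n\ge2$ and $\chi(b)=+$. The class of $a$ consists of the elements with one part trivial and the other a half-turn. By \eqref{kernels}, it misses $A\mu$. If $\nu$ is present, it contains $2n$ elements of $A\nu$, all of one color by Lemma~\ref{coset}. Up to a known term, the value of $\Phi_H$ on this class is thus $2\chi(a)$ without $\nu$, and $2\chi(a)\pm2n$ with $\nu$. As $n\ge2$, this determines $\chi(a)$.
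\item \emph{$H$ is slanted pm with $n=2$, and we ask for $\chi(b)$.} Here $\chi(a)$ is known, by (R2) for $m=2$ and from the class of $a$ for $m\ge3$. Up to a known term, the value on the class of $b$ is $2\chi(b)$ if $\chi(a)=-$, and $2\chi(b)\pm2m$ if $\chi(a)=+$. This determines $\chi(b)$.
\end{itemize}
In all other cases we read off the unforced colors, beginning with the shorter of $u,v$. If $|u|=|v|$ and neither color is forced, we learn only $\chi(a)+\chi(b)$. For p2mm, we then replace $\chi'$ by its conjugate under $\tau$ if necessary; rule (R3) treats these as one entry. For pm, the choices $(+,-)$ and $(-,+)$ have the same $\Phi_A$, but by Lemma~\ref{coset} only the second has $\Phi_{A\mu}=0$. Thus we may assume $\chi=\chi'$ on $A$.

\paragraph{Step 3: the remaining colors.}
Now $\psi=\chi\chi'$ is a coloring of $H/A$. Suppose it is nontrivial. With $\Phi$ formed from $\chi$, we have
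\begin{equation}\label{cancel}
\sum_{S\in H/A,\ \psi(S)=-}\Phi_S=0.
\end{equation}
Whenever both $\mu$ and $\nu$ are present, $A\mu$ meets a class other than $(0,\hf)$. For $e=\hf$, take the class of $\mu$. For $e=0$, take that of $b\mu$, or of $c\mu$ in the centered case, and use the parameter ranges. The same holds for $A\nu$.

Let $H$ be rectangular. By symmetry, assume $\psi(\mu)=-$. Then $\chi(a)=+$ by (R1), so $\Phi_{A\mu}$ is nonzero on all classes of $A\mu$. It cannot be the only term of \eqref{cancel}. Nor can it cancel against $\Phi_{A\mu\nu}$, which is supported on $(0,\hf)$. Hence $\psi(\nu)=-$ and $\Phi_{A\mu}=-\Phi_{A\nu}$.

The two cosets therefore have the same glide lengths. For $A\mu$, the signed lengths form the set $|v|(\Z+e)$, or $\hf|v|\Z$ in the centered case, and similarly for $A\nu$. So $e=e'$ and $|u|=|v|$, and $H$ is one of the groups in (R3). Conjugation with $\tau$ exchanges the two cosets and preserves classes. By Lemma~\ref{coset}, it carries $\chi$ to $-\chi=\chi'$ on both cosets. They generate $H$, so $\chi$ and $\chi'$ represent the same entry.

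Let $H$ be square. For p4, rule (R1) gives $\chi(a)=+$. Then all quarter-turns have the same color, contradicting \eqref{cancel}. For the other two types, $\psi$ is $-$ on exactly two of the cosets $A\mu$, $A\tau$, $A\mu\tau$ and on their conjugates. Conjugate cosets contribute equally to \eqref{cancel}.

If $\chi(a)=-$, then $\psi(\mu)=+$ by (R1). The quarter-turn coset $A\mu\tau$ contributes zero. But $\Phi_{A\tau}\ne0$, since $\chi(ab^{-1})=+$. This contradicts \eqref{cancel}.

If $\chi(a)=+$, then $\chi$ is constant on cosets, and two of the three cosets must meet the same classes. The coset $A\mu\tau$ meets only $(\frac14,\hf)$, which is the class of neither $\mu$ nor $\tau$. Of $A\mu$ and $A\tau$, one has classes $(\theta,\hf)$ and the other has classes $(\theta,\theta+\hf)$. These sets share only $(0,\hf)$, and $A\mu$ meets another class. This contradiction completes the proof of Proposition~\ref{separate}.\qed

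\subsection{Proofs of the theorems}
Conjugate groups have equal fingerprints. So Proposition~\ref{separate} shows that our complete list has no duplications, which proves Theorem~\ref{main}. It also proves Theorem~\ref{finger} for $d=5$.

For $d<5$, add $5-d$ fixed coordinates to both groups. The enlarged groups are conjugate. Under the resulting isomorphism, the two original representations have the same character. So they are equivalent, and hence orthogonally equivalent. The case $d\ge6$ is treated next.

\section{Higher dimensions}
Diagonal counterexamples in dimension 6 are known \cite[Example~2.4]{RSW}. For instance, the codes
\[\langle110000,\ 001100,\ 000011\rangle\quad\text{and}\quad\langle110000,\ 101000,\ 111111\rangle\]
both have the weight enumerator $1+3x^2+3x^4+x^6$. Only the first is generated by its words of weight 2, so the two groups are not conjugate. Adding fixed coordinates gives examples for all $d\ge6$ and finishes the proof of Theorem~\ref{finger}.

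We do not classify the 6-dimensional groups. As the example shows, excluding duplications there requires finer invariants than those used here.

\appendix
\section{The crystallographic point groups}\label{sec:cryst}
This count is a consistency check and is not used in the proofs. A group $G$ preserves a lattice exactly if $\Gamma$ does, and $\Gamma(H)$ does so exactly if $H$ does. The crystallographic groups $H$ are tabulated in \cite[Appendix~D]{RR}. For cylindrical and polygonal groups, the rotations of the plane must form a group of order 1, 2, 3, 4 or 6, and $L=I$ is excluded. Our list then gives the following numbers.
\begin{center}
\begin{tabular}{|l|l|r|}\hline
irreducible; diagonal&$23+32$&55\\
polyhedral (last three rows of Table~\ref{tab:poly})&$12+16+16$&44\\
tubical; cylindrical&$33+137$&170\\
polygonal ($n=3,4,6$)&$28+64+64$&156\\
translation; flip&$57+75$&132\\
upright rectangular (by type)&$49+22+20+42+38+13+23$&207\\
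slanted rectangular (by type)&$18+19+23+16+12+13+18$&119\\
square (by type)&$31+15+26$&72\\\hline
total&&955\\\hline
\end{tabular}
\end{center}
The total agrees with the computer enumeration of Plesken and Schulz~\cite{PS}.

\end{document}
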